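\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{color}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\nchi}{{\raise.3ex\hbox{\(\chi\)}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\spt}{{\rm spt}}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
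\newtheorem{remark}[theorem]{Remark}

\title[Cheeger energies and increasing distances]
{A short proof of the Mosco-convergence of Cheeger energies
along increasing distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of a theorem of Lu\v{c}i\'{c} and Pasqualetto:
if the distance of a metric measure space is the increasing limit of
distances inducing the same topology, then the corresponding Cheeger
\(p\)-energies Mosco-converge. Recovery sequences come from one explicit
formula, an infimal convolution with a power of the distance whose
exponent tends to \(1\).
\end{abstract}
\maketitle

\section{Introduction}
The Cheeger \(p\)-energy \cite{Cheeger,AGS} of a metric measure space
\((\X,\sfd,\mm)\) depends on the behaviour of \(\sfd\) at arbitrarily small
scales, so it need not be stable under pointwise convergence of distances.
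Lu\v{c}i\'{c} and Pasqualetto showed that it is stable when the convergence
is monotone from below. This note gives a short, self-contained proof of
their result.

The precise statement \cite[Theorem 4.1]{LP} is that, if complete distances
\(\sfd_i\nearrow\sfd\) induce the topology of \(\sfd\), then
\(\E_{\Ch,p}^{\sfd_i}\) Mosco-converges to \(\E_{\Ch,p}^\sfd\) in
\(L^p(\mm)\) for every \(p\in(1,\infty)\); see Theorem \ref{thm:main}.
In particular, infinitesimal Hilbertianity passes to the limit (Corollary
\ref{cor:iH}). The \(\Gamma\)-lim inf inequality follows from monotonicity.
The difficulty is to approximate a \(\sfd\)-Lipschitz function by
\(\sfd_i\)-Lipschitz ones with almost no increase in energy. In \cite{LP}
this is done by selecting a compact set through Egorov's theorem, gluing
local approximations on it with a Lipschitz partition of unity, and
returning to \(\X\) by the extension theorem of Di Marino--Gigli--Pratelli
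\cite{DMGP}, which preserves asymptotic slopes. We use none of these tools.
\medskip

For \(p=2\) and probability measures, related stability results on extended
metric measure spaces are due to Ambrosio--Erbar--Savar\'{e}
\cite[Theorem 9.1]{AES} and Suzuki--Yokota \cite[Theorem 4.6]{SY}.
The works closest to ours in method concern a different question, the density
in energy of algebras of Lipschitz functions: see Ambrosio--Stra--Trevisan
\cite[Appendix B]{AST}, Savar\'{e} \cite[Section 6]{Savare}, and especially
Fornasier--Savar\'{e}--Sodini \cite[Theorem 2.13]{FSS}. From them we borrow
the idea of restricting the Hopf--Lax formula to finitely many points of a
dense sequence. The bound on its asymptotic slope in terms of the farthest
minimiser goes back to \cite[Proposition 3.4]{AGS}. The extension in
\cite{DMGP} is also an infimal convolution, with a kernel adapted to the
function at each point and scale.
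\medskip

Let us describe the observation that shortens the proof. In the Hopf--Lax
approach the exponent \(q\) of the kernel is conjugate to \(p\), and the sharp
energy estimate is obtained by studying the evolution in time. Here there is
no time variable, and we let \(q\searrow 1\) instead. If \(z\neq x\)
minimises \(f+\sfd(x,\cdot)^q\), then a comparison with the competitor \(x\)
gives
\[
q\,\sfd(x,z)^{q-1}\leq q\,\frac{f(x)-f(z)}{\sfd(x,z)}.
\]
The left-hand side bounds the asymptotic slope of \(\sfd(\cdot,z)^q\) at
\(x\), while the right-hand side is \(q\) times a difference quotient of
\(f\). If \(f\) is \(\frac12\)-Lipschitz, the same inequality forces
\(\sfd(x,z)\leq 2^{-1/(q-1)}\). Thus letting \(q\searrow 1\) both localises
the difference quotient and removes the factor in front of it. Since only
finitely many points \(z\) will compete, pointwise convergence is enough to
replace \(\sfd\) with \(\sfd_i\). This yields an estimate at every point
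(Lemma \ref{lem:pointwise}), which we cut off and integrate
(Proposition \ref{prop:approx}).

\section{Preliminaries}
For a metric space \((\X,\sfd)\), we write \(\tau(\sfd)\) for its topology,
\(B_r^\sfd(x)\) for its open balls, \(\LIP_\sfd(\X)\) for the real-valued
Lipschitz functions, and \(\LIP_\sfd^{bs}(\X)\) for those with bounded
support. The Lipschitz constant of \(f\) on \(E\subseteq\X\) is
\(\Lip_\sfd(f;E)\), understood to be \(0\) if \(E\) is a singleton, and
\(\Lip_\sfd(f)\coloneqq\Lip_\sfd(f;\X)\). The asymptotic slope of \(f\) is
the upper semicontinuous function
\[
\lip_a^\sfd(f)(x)\coloneqq\lim_{r\searrow 0}\Lip_\sfd\big(f;B_r^\sfd(x)\big).
\]
At each point it is a seminorm in \(f\). For bounded Lipschitz functions
one also has
\begin{subequations}\begin{align}
\label{eq:product}
\lip_a^\sfd(uv)&\leq|u|\,\lip_a^\sfd(v)+|v|\,\lip_a^\sfd(u),\\
\label{eq:power}
\lip_a^\sfd(u^q)&\leq q\,u^{q-1}\,\lip_a^\sfd(u),
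\quad\text{ if }u\geq 0\text{ and }q>1,\\
\label{eq:min}
\lip_a^\sfd(u)(x)&\leq\max\big\{\lip_a^\sfd(u_j)(x)\;\big|\;u_j(x)=u(x)\big\},
\quad\text{ if }u=u_1\wedge\dots\wedge u_n.
\end{align}\end{subequations}
The first two rules follow from the triangle inequality and the mean value
theorem. For the third, note that the functions with \(u_j(x)>u(x)\) do not
affect the minimum near \(x\), and that a minimum of \(L\)-Lipschitz
functions is \(L\)-Lipschitz.
\medskip

A triple \((\X,\sfd,\mm)\) is a metric measure space if \((\X,\sfd)\) is
complete and separable and \(\mm\geq 0\) is a Borel measure that is finite on
bounded sets. Let \(p\in(1,\infty)\) and write \(\|\cdot\|_p\) for the norm
of \(L^p(\mm)\). As in \cite{AGS,LP}, the Cheeger \(p\)-energy of
\(f\in L^p(\mm)\) is
\[
\E_{\Ch,p}^\sfd(f)\coloneqq\inf\bigg\{\limi_{n\to\infty}\frac1p
\int\lip_a^\sfd(f_n)^p\,\d\mm\;\bigg|\;
f_n\in\LIP_\sfd^{bs}(\X)\cap L^p(\mm),\ \|f_n-f\|_p\to 0\bigg\}.
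\]
We use this formula for any distance inducing \(\tau(\sfd)\), even if some of
its balls have infinite measure. The resulting functional is convex and
strongly lower semicontinuous, hence weakly lower semicontinuous. Following
\cite{Gigli}, the space is called infinitesimally Hilbertian when
\(\E_{\Ch,2}^\sfd\) satisfies the parallelogram identity.

\begin{remark}\label{rmk:monotone}{\rm
If \(\sfd\leq\sfd'\) are two distances inducing the topology of \(\X\), then
\begin{equation}\label{eq:monotone}
\E_{\Ch,p}^{\sfd'}\leq\E_{\Ch,p}^\sfd.
\end{equation}
Indeed, take \(g\in\LIP_\sfd^{bs}(\X)\cap L^p(\mm)\) and \(\bar x\in\X\).
The functions
\(g_R\coloneqq\big(1-\sfd'(\cdot,\bar x)/R\big)^+g\in\LIP_{\sfd'}^{bs}(\X)\)
converge to \(g\) in \(L^p(\mm)\) as \(R\to\infty\), and
\(\lip_a^{\sfd'}(g_R)\leq\lip_a^\sfd(g)+|g|/R\) by \eqref{eq:product}.
Hence \(\E_{\Ch,p}^{\sfd'}(g)\leq\frac1p\int\lip_a^\sfd(g)^p\,\d\mm\), and
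\eqref{eq:monotone} follows by lower semicontinuity.
\fr}\end{remark}

\section{An explicit approximation result}
The core of the proof is the following lemma, which involves no measure.
For quantities depending on \(k,n,i\in\N=\{1,2,\ldots\}\) we abbreviate
\[
\lims_{k,n,i}\coloneqq\lims_{k\to\infty}\,\lims_{n\to\infty}\,\lims_{i\to\infty}.
\]

\begin{lemma}\label{lem:pointwise}
Let \((\X,\sfd)\) be a separable metric space and let \(\sfd_i\) be distances
on \(\X\) with \(\sfd_i\nearrow\sfd\) pointwise. Let \(f\in\LIP_\sfd(\X)\)
be bounded. Then there are \(g_{k,n,i}\in\LIP_{\sfd_i}(\X)\), with
\(\sup_\X|g_{k,n,i}|\) and \(\Lip_{\sfd_i}(g_{k,n,i})\) bounded independently
of \(k,n,i\), such that for every \(x\in\X\)
\begin{equation}\label{eq:pointwise}
\lims_{k,n,i}\big|g_{k,n,i}(x)-f(x)\big|=0,\qquad
\lims_{k,n,i}\lip_a^{\sfd_i}(g_{k,n,i})(x)\leq\lip_a^\sfd(f)(x).
\end{equation}
\end{lemma}
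\begin{proof}
Truncating all distances at \(1\) preserves asymptotic slopes, keeps the
bounded function \(f\) Lipschitz, and can only increase Lipschitz constants.
We may thus assume that \(\sfd\leq 1\) and, after multiplying \(f\) by a
positive constant, that \(\Lip_\sfd(f)\leq 1/2\). Take a \(\sfd\)-dense
sequence \((y_j)_{j\in\N}\) and set
\begin{equation}\label{eq:formula}
g_{k,n,i}(x)\coloneqq\min_{j\leq n}\Big(f(y_j)+\sfd_i(x,y_j)^{1+1/k}\Big).
\end{equation}
Then \(|g_{k,n,i}|\leq\sup_\X|f|+1\) and \(\Lip_{\sfd_i}(g_{k,n,i})\leq 2\).

Fix \(x\) and \(k\), and put \(q\coloneqq 1+1/k\) and
\(\Phi\coloneqq f+\sfd(x,\cdot)^q\). Among the minimisers of \(\Phi\) on
\(\{y_1,\ldots,y_n\}\), let \(z_n\) be one for which
\(s_n\coloneqq\sfd(x,z_n)\) is largest. As \(i\to\infty\), the \(n\) numbers
competing in \eqref{eq:formula} tend to \(\Phi(y_1),\ldots,\Phi(y_n)\).
Hence, for large \(i\), any \(y_j\) attaining the minimum in
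\eqref{eq:formula} has \(\Phi(y_j)=\Phi(z_n)\), and therefore
\(\sfd_i(x,y_j)\leq\sfd(x,y_j)\leq s_n\). By \eqref{eq:power} and
\eqref{eq:min} we get
\begin{equation}\label{eq:limit_i}
\lim_{i\to\infty}g_{k,n,i}(x)=f(z_n)+s_n^q,\qquad
\lims_{i\to\infty}\lip_a^{\sfd_i}(g_{k,n,i})(x)\leq q\,s_n^{1/k}.
\end{equation}
Since \(\Phi\) is continuous and \((y_j)_j\) is dense,
\(f(z_n)+s_n^q\to\inf_\X\Phi\leq\Phi(x)=f(x)\). Thus
\(s\coloneqq\lims_n s_n\in[0,1]\) satisfies
\begin{equation}\label{eq:key}
s^{1+1/k}\leq\lims_{n\to\infty}\big(f(x)-f(z_n)\big).
\end{equation}
We use this inequality twice. First, its right-hand side is at most \(s/2\),
so \(s\leq 2^{-k}<1/k\). Consequently \(z_n\in B_{1/k}^\sfd(x)\) for large
\(n\). The right-hand side of \eqref{eq:key} is then at most
\(s\,\Lip_\sfd\big(f;B_{1/k}^\sfd(x)\big)\), so
\(s^{1/k}\leq\Lip_\sfd\big(f;B_{1/k}^\sfd(x)\big)\). (Both bounds on \(s\)
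are trivial if \(s=0\).) Inserting them in \eqref{eq:limit_i} gives
\[\begin{split}
\lims_{n\to\infty}\lims_{i\to\infty}\big|g_{k,n,i}(x)-f(x)\big|
&\leq\frac s2+s^q\leq 2^{-k},\\
\lims_{n\to\infty}\lims_{i\to\infty}\lip_a^{\sfd_i}(g_{k,n,i})(x)
&\leq\Big(1+\frac1k\Big)\Lip_\sfd\big(f;B_{1/k}^\sfd(x)\big).
\end{split}\]
Letting \(k\to\infty\) proves \eqref{eq:pointwise}.
\end{proof}

Integrating the lemma, we recover \cite[Proposition 3.3]{LP}. The argument in
\cite{LP} uses that \(\sfd_1\)-balls have finite measure, as they do when
\((\X,\sfd_1,\mm)\) is itself a metric measure space. In that case
\textsc{Step 1} below is the whole proof. \textsc{Step 2} serves only to
dispense with this assumption.

\begin{proposition}\label{prop:approx}
Let \((\X,\sfd,\mm)\) be a metric measure space and \(p\in(1,\infty)\).
Let \(\sfd_i\nearrow\sfd\) be distances on \(\X\) with
\(\tau(\sfd_i)=\tau(\sfd)\). Given \(f\in\LIP_\sfd^{bs}(\X)\) and
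\(\eps>0\), one can find \(i\in\N\) and
\(h\in\LIP_{\sfd_i}^{bs}(\X)\cap L^p(\mm)\) satisfying
\[
\|h-f\|_p\leq\eps,\qquad
\big\|\lip_a^{\sfd_i}(h)\big\|_p\leq\big\|\lip_a^\sfd(f)\big\|_p+\eps.
\]
\end{proposition}
\begin{proof}
Write \(S\coloneqq\spt(f)\). The distance from the empty set is taken to be
\(+\infty\).\\
{\color{blue}\textsc{Step 1: Cut-off and integration.}}
Assume that, for some \(\delta>0\),
\begin{equation}\label{eq:finite}
U\coloneqq\big\{x\in\X\;\big|\;\sfd_1(x,\spt(f))\leq 2\delta\big\}
\quad\text{ has finite measure.}
\end{equation}
The function \(\eta_i\coloneqq\big(2-\sfd_i(\cdot,S)/\delta\big)^+\wedge 1\)
equals \(1\) near \(S\) and has \(\Lip_{\sfd_i}(\eta_i)\leq 1/\delta\). Its
support is \(\sfd_i\)-bounded and contained in \(U\). With \(g_{k,n,i}\) as in
Lemma \ref{lem:pointwise}, put
\(h_{k,n,i}\coloneqq\eta_i\,g_{k,n,i}\in\LIP_{\sfd_i}^{bs}(\X)\cap L^p(\mm)\).
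Since \(\eta_if=f\), and \(f\) vanishes wherever
\(\lip_a^{\sfd_i}(\eta_i)\neq 0\), we obtain from \eqref{eq:product} that
\[
|h_{k,n,i}-f|\leq\nchi_U|g_{k,n,i}-f|,\qquad
\lip_a^{\sfd_i}(h_{k,n,i})\leq\nchi_U\Big(\lip_a^{\sfd_i}(g_{k,n,i})
+\frac{|g_{k,n,i}-f|}{\delta}\Big).
\]
Both right-hand sides are bounded by a fixed multiple of \(\nchi_U\). By
\eqref{eq:pointwise} and the reverse Fatou lemma, applied once for each index,
\[
\lims_{k,n,i}\|h_{k,n,i}-f\|_p=0,\qquad
\lims_{k,n,i}\big\|\lip_a^{\sfd_i}(h_{k,n,i})\big\|_p
\leq\big\|\lip_a^\sfd(f)\big\|_p.
\]
It now suffices to take \(h\coloneqq h_{k,n,i}\), choosing first \(k\), then
\(n\), then \(i\) large enough.\\
{\color{blue}\textsc{Step 2: The case of \(\sfd_1\)-balls of infinite measure.}}
We reduce to \eqref{eq:finite} by the device behind Ulam's tightness theorem;
a related use of completeness is made in \cite{EB}. Since \(\X\) is separable
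and \(\mm(S)<\infty\), for each \(j\in\N\) we can choose a finite set
\(F_j\subseteq\X\) making the measure of
\(A_j\coloneqq\{x\in S\,|\,\sfd(x,F_j)\geq 1/j\}\) as small as we wish.
We do so in such a way that
\(w\coloneqq\sup_\X|f|\sum_{j\in\N}j\,\nchi_{A_j}\) has \(\|w\|_p\leq\eps/2\).
Set
\[
\theta_j\coloneqq\big(2-j\,\sfd(\cdot,F_j)\big)^+\wedge 1,\qquad
f_N\coloneqq f\,\theta_1\cdots\theta_N\in\LIP_\sfd^{bs}(\X).
\]
On \(S\), both \(1-\theta_j\) and \(\lip_a^\sfd(\theta_j)\) are at most
\(j\,\nchi_{A_j}\). Hence \(|f_N-f|\leq w\) and, by \eqref{eq:product},
\(\lip_a^\sfd(f_N)\leq\lip_a^\sfd(f)+w\). It remains to show that some
\(f_N\) satisfies \eqref{eq:finite} for some \(\delta>0\), for then we can
apply \textsc{Step 1} to \(f_N\) and \(\eps/2\).

Suppose not. Then every set \(\{\sfd_1(\cdot,\spt(f_N))\leq 1/N\}\) has
infinite measure, so it is \(\sfd\)-unbounded. As \(\spt(f_N)\) is
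\(\sfd\)-bounded, there are \(x_N\in\spt(f_N)\) and \(x'_N\in\X\) with
\(\sfd_1(x_N,x'_N)\leq 2/N\) and \(\sfd(x_N,x'_N)\geq 1\). We have
\(\sfd(x_N,F_j)\leq 2/j\) whenever \(N\geq j\), so \((x_N)_N\) is totally
bounded in the complete space \((\X,\sfd)\), and a subsequence converges to
some \(x\). Along it \(x'_N\to x\) in \(\tau(\sfd_1)=\tau(\sfd)\) as well,
contradicting \(\sfd(x_N,x'_N)\geq 1\).
\end{proof}

\section{Mosco-convergence of Cheeger energies}
The theorem now follows by the usual diagonal argument, as in \cite{LP}.

\begin{theorem}[Lu\v{c}i\'{c}--Pasqualetto]\label{thm:main}
Let \((\X,\sfd,\mm)\) be a metric measure space and \(p\in(1,\infty)\).
Let \((\sfd_i)_{i\in\N}\) be distances on \(\X\) that increase pointwise to
\(\sfd\) and satisfy \(\tau(\sfd_i)=\tau(\sfd)\). Then
\(\E_{\Ch,p}^{\sfd_i}\to\E_{\Ch,p}^\sfd\) in the sense of Mosco, that is:
\begin{itemize}
\item[\(\rm i)\)] \textsc{Weak \(\Gamma\)-lim inf.}
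Whenever \(f_i\rightharpoonup f\) weakly in \(L^p(\mm)\), one has
\[
\E_{\Ch,p}^\sfd(f)\leq\limi_{i\to\infty}\E_{\Ch,p}^{\sfd_i}(f_i).
\]
\item[\(\rm ii)\)] \textsc{Strong \(\Gamma\)-lim sup.}
Every \(f\in L^p(\mm)\) is the strong limit of a sequence
\((f_i)_{i\in\N}\subseteq L^p(\mm)\) with
\[
\lims_{i\to\infty}\E_{\Ch,p}^{\sfd_i}(f_i)\leq\E_{\Ch,p}^\sfd(f).
\]
\end{itemize}
\end{theorem}
\begin{proof}
Item \(\rm i)\) holds because \(\E_{\Ch,p}^\sfd\) is weakly lower
semicontinuous and \(\E_{\Ch,p}^\sfd\leq\E_{\Ch,p}^{\sfd_i}\) by
\eqref{eq:monotone}.

In item \(\rm ii)\) we may assume \(\E_{\Ch,p}^\sfd(f)<\infty\), since
otherwise the constant sequence works. Choose \(u_n\in\LIP_\sfd^{bs}(\X)\)
with \(u_n\to f\) in \(L^p(\mm)\) and
\(\frac1p\int\lip_a^\sfd(u_n)^p\,\d\mm\to\E_{\Ch,p}^\sfd(f)\). Proposition
\ref{prop:approx}, applied to \(u_n\) with \(\eps=1/n\), provides indices
\(i_n\) and functions \(h_n\to f\) in \(L^p(\mm)\) such that
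\[
\lims_{n\to\infty}\E_{\Ch,p}^{\sfd_{i_n}}(h_n)\leq\E_{\Ch,p}^\sfd(f).
\]
By \eqref{eq:monotone} this remains true if the indices are enlarged, so we
can take \((i_n)_n\) strictly increasing. Set \(f_i\coloneqq 0\) for
\(i<i_1\) and \(f_i\coloneqq h_n\) for \(i_n\leq i<i_{n+1}\). Then
\(f_i\to f\) in \(L^p(\mm)\), and \eqref{eq:monotone} gives
\(\E_{\Ch,p}^{\sfd_i}(f_i)\leq\E_{\Ch,p}^{\sfd_{i_n}}(h_n)\) for
\(i_n\leq i<i_{n+1}\). This proves \(\rm ii)\).
\end{proof}

We also record the application given in \cite[Corollary 4.2]{LP}.

\begin{corollary}\label{cor:iH}
In the setting of Theorem \ref{thm:main}, if all the spaces
\((\X,\sfd_i,\mm)\) are infinitesimally Hilbertian, then so is
\((\X,\sfd,\mm)\).
\end{corollary}
\begin{proof}
Write \(\E\coloneqq\E_{\Ch,2}^\sfd\) and \(\E_i\coloneqq\E_{\Ch,2}^{\sfd_i}\).
Given \(f,g\in L^2(\mm)\), take \((f_i)_i\) and \((g_i)_i\) as in item
\(\rm ii)\). By item \(\rm i)\) and the parallelogram identity for \(\E_i\),
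\[
\E(f+g)+\E(f-g)\leq\limi_{i\to\infty}\big(2\,\E_i(f_i)+2\,\E_i(g_i)\big)
\leq 2\,\E(f)+2\,\E(g).
\]
Since \(\E\) is \(2\)-homogeneous, the same estimate for the pair \(f+g\),
\(f-g\) is the reverse inequality.
\end{proof}

\begin{remark}{\rm
In \cite[Theorem 4.1]{LP} the distances \(\sfd_i\) are assumed to be complete,
which we did not need. The completeness of \(\sfd\) was used only in
\textsc{Step 2} of Proposition \ref{prop:approx}, so it too can be dropped
when \(\mm\) is finite on \(\sfd_1\)-bounded sets.
\fr}\end{remark}

\end{document}
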